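# Compound Poisson approximation with universal magic factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The general Stein bounds for compound Poisson approximation of dependent sums contain a factor $e^{\Lambda}$, where $\Lambda$ is the mean number of clusters. This includes the bound of Ye, Orbanz and Austern for mixing fields on amenable groups. We prove a Kolmogorov bound with the Poisson-type factors $\Lambda^{-1/2}$ and $\Lambda^{-1}$, plus one necessary correction term. It holds for every cluster-size law, with an absolute constant, and each of its three terms is of optimal order. We also prove a total variation bound with explicit constants. For fields on groups, this removes the exponential factor, the bounded-mean hypothesis and amenability. One version also removes the summability of the mixing coefficients against the growth of the group.

## 1. Known results

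Write $Z\sim \mathrm{CP}(\lambda)$ if $Z=\sum_{k\ge1}k\Pi_k$ with independent $\Pi_k\sim\mathrm{Poisson}(\lambda_k)$. Put $\Lambda=\sum_k\lambda_k$, and let $Z_s\sim\mathrm{CP}(s\lambda)$. The total variation and Kolmogorov distances are $d_{TV}$ and $d_K$. Unsubscripted $C$ denotes an absolute constant.

### Fields on groups

Let $\mathbb G$ be a countable group with a left-invariant metric $d$ whose closed balls $B_t(x)=xB_t$ are finite. Let $(Y_x)_{x\in\mathbb G}$ be indicators, $A\subset\mathbb G$ a finite set, and $b$ a positive integer. Put
$$W=\sum_{x\in A}Y_x,\qquad K_x=\sum_{y\in B_b(x)}Y_y,\qquad \lambda_k=\frac1k\sum_{x\in A}P(Y_x=1,\,K_x=k).\tag{1}$$

Ye, Orbanz and Austern [YOA] take $\mathbb G$ amenable and $Y_x=f(xX)$, and condition on the invariant $\sigma$-field $\mathcal I$, also in (1). Their main theorem states
$$E\,d_{TV}(W,Z\mid\mathcal I)\le \|H_0(\lambda)\|_\infty\,\mathcal B+\|H_1(\lambda)\|_\infty\,\mathcal M .\tag{2}$$
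Here, with $Q(x)=P(Y_x=1\mid\mathcal I)$ and $\mu_p=\sum_{x\in A}\|Q(x)\|_{p/(p-1)}$,
$$\mathcal B=\inf_{p\ge1}\Big(\sum_{x\in A}(EY_x)^p\Big)^{1/p}|AB_b\triangle A|^{1-1/p},$$
$$\mathcal M=2\sum_{x\in A}\sum_{y\in B_{2b}(x)}E\,Q(x)Q(y)+\inf_p\mu_p\mathcal R_{\Psi,p}+2\inf_p\mu_p\mathcal R_{\xi,p},$$
$$\mathcal R_{\Psi,p}=\sum_{j\ge b}|B_{j+1}\setminus B_j|\,\Psi_p(j),\qquad \mathcal R_{\xi,p}=\sum_{j\ge 2b}|B_{j+1}\setminus B_j|\,\xi^b_p(j).$$
The coefficients $\Psi_p(t)$ and $\xi^b_p(t)$ are of conditional $\phi$-mixing type. They compare $Y_x$, respectively $(Y_x,K_x)$, with the field at distance at least $t$ from $x$.

### The Stein factors

The factors $H_0,H_1$ are those of Barbour, Chen and Loh [BCL]. In general $H_0,H_1\le\min(1,1/\lambda_1)e^{\Lambda}$, and exponential growth does occur [BCL, BU98]. The general process bound of [CO] has the same exponential factor. The best improvements known to me are the following.

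* If $k\lambda_k$ is nonincreasing, then $H_1$ is at most of order $(1+\log^+\lambda')/\lambda'$, where $\lambda'=\lambda_1-2\lambda_2$ [BCL]. Its Kolmogorov analogue is at most $1/(1+\lambda_1)$ [BX00].
* If $\vartheta=\sum k(k-1)\lambda_k/EZ<1/2$, then $H_1\le 1/((1-2\vartheta)EZ)$ [BX99]. Daly [D] relaxes this moment condition for $d_K$, with an extra logarithm.
* For aperiodic cluster laws with an exponential moment, Barbour and Utev [BU99] obtain factors of order $\Lambda^{-1/2}$ and $\Lambda^{-1}$. Their constants depend on the cluster law, and a lower-tail probability of $W$ is added. See [BU98] for related Kolmogorov bounds.
* Roos [R] treats independent summands. Boutsikas and Vaggelatou [BV] treat finitely dependent sequences, with a smoothness factor and an additional error term.
* Declumping [AGG] avoids $e^\Lambda$, but in general gives no factor that decays with $\Lambda$.

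Chen and Röllin [CR, §7.1] ask to what extent one can do away with the conditions on the $\lambda_k$. Theorem 1 answers this for locally dependent and mixing sums.

## 2. New results

### A general theorem

Let $\omega$ be a random finite set of vertices of a countable graph. Put $W=|\omega|$ and assume $0<EW<\infty$. Let $N_x$ be the closed neighbourhood of $x$. For a finite vertex set $v$, define:

* $S_x(v)=|v\cap N_x|$;
* $a_1(v)$, the number of ordered pairs at distance exactly 2 in the subgraph induced on $v$;
* $a_0(v)$, the number of vertices that belong to such a pair.

Let $K_x\ge S_x(\omega)$ be integer-valued random variables. The default choice is $K_x=S_x(\omega)$. Put
$$p_{xk}=P(x\in\omega,\ K_x=k),\qquad \lambda_k=\frac1k\sum_xp_{xk},\qquad Z\sim\mathrm{CP}(\lambda).$$

Let $P_\omega$ be the law of $\omega$. Let $P_{xk}$ be the law of $\omega\setminus N_x$ given $\{x\in\omega,K_x=k\}$. Let $d_H$ be the Wasserstein distance for the cost $|v\triangle v'|$. For any events $\Omega_x$, define
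$$\alpha_0=Ea_0(\omega),\qquad \alpha_1=Ea_1(\omega),$$
$$\tau_0=\sum_{x,k}p_{xk}\,d_{TV}(P_{xk},P_\omega),\qquad \tau_1=\sum_{x,k}p_{xk}\,d_H(P_{xk},P_\omega),$$
$$\beta_0=E\sum_{x\in\omega}1_{\Omega_x^c}\frac{K_x-S_x(\omega)}{K_x},\qquad \beta_1=E\sum_{x\in\omega}1_{\Omega_x}(K_x-S_x(\omega)).$$
For the default $K_x$, both $\beta$ terms vanish.

Call $(\varepsilon_0,\varepsilon_1)$ an **error pair** if, for some choice of the $\Omega_x$, it is coordinatewise at least one of
$$(\alpha_0+\tau_0+\beta_0,\ \beta_1)\qquad\text{or}\qquad(\beta_0,\ \alpha_1+\tau_1+\beta_1).$$

Finally, let $\nu\ge0$ be any number such that
$$d_{TV}(Z_s,Z_s+1)\le (s\nu)^{-1/2}\qquad(0<s\le1).\tag{3}$$
The choice $\nu=0$ is always allowed. We show in §4 that so is
$$\nu=\lambda_1+\sum_{k\ge1}\min(\lambda_k,\lambda_{k+1}).$$
For a fixed aperiodic cluster law, $\nu$ can also be taken proportional to $\Lambda$.

**Theorem 1.** For every error pair,
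$$d_K(W,Z)\le C\left(\frac{\varepsilon_0}{\sqrt\Lambda}+\frac{\varepsilon_1}{\Lambda}+\frac{\min(1,\varepsilon_1)}{\sqrt\Lambda}\right),\tag{K}$$
$$d_{TV}(W,Z)\le \varepsilon_0\min\Big\{2,\frac7{\sqrt\nu}\Big\}+\varepsilon_1\min\Big\{28,\frac{84(1+\log^+\nu)}{\nu}\Big\}.\tag{TV}$$

Since $d_K\le1$, (K) gives
$$d_K(W,Z)\le C\sqrt{\varepsilon_1/\Lambda}\qquad\text{when }\varepsilon_0=0.\tag{4}$$
Section 7 shows that each term of (K) is sharp, as is the exponent in (4). It also shows that $\nu$ cannot be replaced by $\Lambda$ in (TV).

**Corollary 2 (local dependence).** Let $(X_x)$ be nonnegative integer-valued variables with a dependency graph. That is, families indexed by disjoint sets with no edge between them are independent. Assume $0<\sum EX_x<\infty$, and put
$$W=\sum_xX_x,\qquad k\lambda_k=\sum_xE\Big[X_x1\Big\{\sum_{y\in N_x}X_y=k\Big\}\Big],\qquad \delta=\sum_{\mathrm{dist}(x,y)\le2}EX_x\,EX_y .$$
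Then (K) and (TV) hold with $(\varepsilon_0,\varepsilon_1)=(0,3\delta)$.

### The theorem on groups

Return to (1), assuming neither amenability nor invariance. Put $\omega=\{x\in A:Y_x=1\}$ and $q_x=EY_x$, and assume $EW>0$. Writing $\omega_{x,t}=\omega\setminus B_t(x)$, define
$$\psi(t)=\sum_{x\in A}q_x\,d_{TV}\big(\mathcal L(\omega_{x,t}\mid Y_x=1),\ \mathcal L(\omega_{x,t})\big),$$
$$\chi(t)=\sum_{x\in A}\sum_kp_{xk}\,d_{TV}\big(\mathcal L(\omega_{x,t}\mid Y_x=1,K_x=k),\ \mathcal L(\omega_{x,t})\big),$$
$$\Sigma=\sum_{j=b}^{2b-1}|B_{j+1}\setminus B_j|\psi(j)+\sum_{j\ge2b}|B_{j+1}\setminus B_j|\chi(j),\qquad \rho=\sum_{\substack{x,y\in A\\ d(x,y)\le2b}}q_xq_y,$$
$$\partial=\min\Big\{\sum_{x\in A:\,B_b(x)\not\subset A}q_x,\ \sum_{y\in AB_b\setminus A}q_y\Big\},\qquad \partial'=\sum_{x\in A}\sum_{y\in B_b(x)\setminus A}EY_xY_y .$$

**Theorem 3.** The bounds (K) and (TV) hold with each of the following choices.

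* (a) $\varepsilon_0=2\partial$ and $\varepsilon_1=4(\rho+\Sigma)$.
* (b) $\varepsilon_0=4\big(\partial+\rho+\psi(b)+\chi(2b)\big)$ and $\varepsilon_1=0$.
* (c) $\varepsilon_0=0$ and $\varepsilon_1=4(\rho+\Sigma)+\partial'$.

**Comparison with (2).** Apply Theorem 3 to the conditional law given $\mathcal I$. The definitions in [YOA] and Hölder's inequality give
$$E\psi(t)\le\mu_p\Psi_p(t),\qquad E\chi(t)\le\mu_p\xi_p^b(t).$$
For the second inequality, use the disjoint events $\{Y_x=1,K_x=k\}$ in their definition of $\xi$. Hence $E(\rho+\Sigma)\le\mathcal M$.

For an invariant law with $q=EY_x$, we also have $E\partial\le q\min(|A|,|AB_b\triangle A|)\le\mathcal B$. Thus already the case $\nu=0$ of (a) gives
$$E\,d_{TV}(W,Z\mid\mathcal I)\le4\mathcal B+112\,\mathcal M.\tag{5}$$
So the bounded-mean condition (A1) of [YOA] is unnecessary. Part (b) replaces the two growth-weighted sums by the single coefficients $\Psi_p(b)$ and $\xi_p^b(2b)$.

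Without invariance, Hölder's inequality gives (5) once $AB_b\triangle A$ is replaced in $\mathcal B$ by $\{x\in A:B_b(x)\not\subset A\}$. Some correction is needed: §7 shows that (2), as stated, fails for non-invariant laws.

**Corollary 4 (uniformity in the mean).** Suppose the law is invariant and ergodic, so that $\mathcal R_\Psi,\mathcal R_\xi$ do not depend on $p$. Let $q=EY_x$, and let $\bar m=EW/\Lambda$ be the mean cluster size. Then
$$d_K(W,Z)\le C\sqrt{\bar m}\left(q|B_{2b}|+\mathcal R_\Psi+\mathcal R_\xi+|B_b|\frac{|AB_b\setminus A|}{|A|}\right)^{1/2}.$$

The main novelty is that the decaying factors hold with absolute constants and no monotonicity or moment condition on the cluster law. In (K), aperiodicity is not needed either. In their special regimes, the older bounds can have better constants and no logarithm. I do not know whether the logarithm in (TV) is necessary.

## 3. The pivot generating function

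We interpolate between $W$ and $Z$ by deleting clusters of $\omega$ and adding independent ones, in the spirit of Barbour's generator method [B]. The clusters come from the pivot algorithm of Ailon, Charikar and Newman [ACN]. It chooses a uniform remaining vertex, removes it together with its remaining neighbours as one block, and repeats.

Lemma 5 adapts the charging argument of [ACN]. Lemma 6 is motivated by the stability of random greedy algorithms [CHK].

We work in the Banach algebra $C([0,1];\ell^1(\mathbb Z_+))$ and write its elements as power series $\Phi(s,u)=\sum_j\phi_j(s)u^j$. A dot denotes $\partial/\partial s$. Put
$$z_k=s+(1-s)u^k,\qquad \gamma_k=\frac{1-u^k}{k},\qquad \ell=\sum_k\lambda_k(u^k-1).$$
Thus $\dot z_k=k\gamma_k$ and $e^{s\ell}=Eu^{Z_s}$.

For a finite vertex set $v$, write $v_x=v\setminus N_x$ and $S_x=S_x(v)$. Define $F(\emptyset)=1$ and
$$|v|\,F(v)=\sum_{x\in v}z_{S_x}F(v_x).\tag{6}$$
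So $F(v)$ is the expectation of $z_{k_1}\cdots z_{k_r}$, where $k_1,\dots,k_r$ are the block sizes produced by the pivot algorithm. It equals $u^{|v|}$ at $s=0$ and $1$ at $s=1$.

The algorithm can be run by scanning a uniform random ordering of $v$. The induced orderings of different components are independent, so $F$ is multiplicative over components.

Call a continuous seminorm **admissible** if multiplication by $u$, and by each $z_k$, does not increase it. Multiplication by $F(v)$ then does not increase it either. Put
$$m_1=\|1-u\|,\qquad m_2=\max\{\|(1-u)^2\|,\ \|(1-s)(1-u)^2\|\}.$$

We have $\gamma_k=(1-u)Eu^{I_k}$, where $I_k$ is uniform on $\{0,\dots,k-1\}$. For $k\le l$, a maximal coupling and a monotone coupling of $I_k,I_l$ give
$$\|\gamma_k\|\le m_1,\qquad \|\gamma_k-\gamma_l\|\le\min\Big\{2m_1\frac{l-k}{l},\ m_2\frac{l-k}2\Big\}.\tag{7}$$
Since $z_j-z_{j+c}=(1-s)u^j(1-u^c)$, we also have
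$$\|\gamma_k(z_j-z_{j+c})\|\le c\,m_2.\tag{8}$$

**Lemma 5 (accuracy).** Let $R(v)=\dot F(v)-\sum_{x\in v}\gamma_{S_x}F(v_x)$. For every admissible seminorm,
$$\|R(v)\|\le2m_1a_0(v)\qquad\text{and}\qquad\|R(v)\|\le\tfrac32m_2a_1(v).$$

*Proof.* Let $n=|v|$. If $v$ has components $v^1,v^2,\dots$, then $R(v)=\sum_iR(v^i)\prod_{j\ne i}F(v^j)$. So for the first bound we may assume that $v$ is connected. By (6),
$$R(v)=\sum_{x\in v}\Big[\frac1n\,\frac{\partial}{\partial s}\big(z_{S_x}F(v_x)\big)-\gamma_{S_x}F(v_x)\Big].$$
The product $z_{S_x}F(v_x)$ is an average of products $z_{k_1}\cdots z_{k_r}$ with $\sum k_i=n$. Hence each summand has seminorm at most $2m_1$. A summand vanishes if $S_x=n$. By connectedness, exactly $a_0(v)$ vertices have $S_x<n$. This proves the first bound.

For the second bound, let $\sum'$ run over ordered pairs $(x,y)$ of distinct nonadjacent vertices of $v$. Put
$$c_{xy}=|v\cap N_x\cap N_y|,\qquad v_{xy}=v\setminus(N_x\cup N_y),\qquad G(v)=\sum_{x\in v}\gamma_{S_x}F(v_x).$$
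From (6) and $n=S_x+|v_x|$ we obtain
$$n\dot F(v)=\sum_xS_x\gamma_{S_x}F(v_x)+\sum_yz_{S_y}\dot F(v_y),$$
$$nG(v)=\sum_xS_x\gamma_{S_x}F(v_x)+{\sum}'\gamma_{S_x}z_{S_y-c_{xy}}F(v_{xy}),$$
$$\sum_yz_{S_y}G(v_y)={\sum}'z_{S_y}\gamma_{S_x-c_{xy}}F(v_{xy}).$$
Therefore
$$nR(v)=\sum_yz_{S_y}R(v_y)+{\sum}'\big(z_{S_y}\gamma_{S_x-c_{xy}}-\gamma_{S_x}z_{S_y-c_{xy}}\big)F(v_{xy}).$$
By (7) and (8),
$$n\|R(v)\|\le\sum_{y\in v}\|R(v_y)\|+\tfrac32m_2{\sum}'c_{xy}.$$

Every pair counted by $a_1(v_w)$ is counted by $a_1(v)$. A nonadjacent pair with common neighbour $w\in v$ is counted by $a_1(v)$ but not by $a_1(v_w)$. Summing over $w$ gives
$$\sum_{w\in v}a_1(v_w)+{\sum}'c_{xy}\le n\,a_1(v).$$
The second bound follows by induction on $n$, starting from $R(\emptyset)=0$. ∎

For $y\notin v$, define
$$D(v,y)=F(v\cup\{y\})-z_1F(v).$$
Also put
$$e_k=z_{k+1}-z_1z_k=s(1-s)(1-u)(1-u^k).$$
The next estimate does not depend on the degrees or the geometry of the graph.

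**Lemma 6 (stability).** Let $t>0$ and $f(k)=t\min(1,\sqrt{tk})$. Suppose an admissible seminorm satisfies $\|1\|\le1$ and $\|e_k\|\le f(k)$ for all $k\ge1$. Then $\|D(v,y)\|\le13t$ for all $v$ and all $y\notin v$.

*Proof.* Put $m=1+|v\cap N_y|$. We prove $\|D(v,y)\|\le13f(m)$ by induction on $n=|v|$, simultaneously for all $y$. For $n=0$ we have $D=0$.

Applying (6) to $v\cup\{y\}$ and to $v$ gives
$$(n+1)D(v,y)=T+\sum_{x\in v\cap N_y}e_{S_x}F(v_x)+\sum_{x\in v_y}z_{S_x}D(v_x,y),\tag{9}$$
where $T=z_mF(v_y)-z_1F(v)$. Note that $|v_y|=n+1-m$.

*Case $tm\ge1$.* Here $\|T\|\le2\le2tm$. The right side of (9) has seminorm at most
$$2tm+(m-1)t+13(n+1-m)t\le13(n+1)t,$$
as required.

*Case $tm<1$.* Now $f(m)=t^{3/2}\sqrt m$, while $f(k)\le t^{3/2}\sqrt k$ for all $k$. List $v\cap N_y$ as $x_1,\dots,x_{m-1}$, and put
$$o_i=|v_y\cap N_{x_i}|,\qquad v^{(i)}=v_y\cup\{x_1,\dots,x_i\}.$$
Telescoping gives
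$$T=F(v_y)\sum_{i=1}^{m-1}z_1^{m-1-i}e_i-\sum_{i=1}^{m-1}z_1^{m-i}D(v^{(i-1)},x_i).$$
We have $|v^{(i-1)}|<n$ and $1+|v^{(i-1)}\cap N_{x_i}|\le i+o_i$. By induction,
$$\|T\|\le t^{3/2}\sum_{i=1}^{m-1}\big(\sqrt m+13\sqrt{i+o_i}\big).$$

Since $S_{x_i}\le m+o_i$, the first sum in (9) has seminorm at most
$$t^{3/2}\sum_{i=1}^{m-1}\big(\sqrt m+\sqrt{i+o_i}\big).$$

For $x\in v_y$ let $c_x=|v\cap N_y\cap N_x|$. Counting edges gives $\sum_xc_x=\sum_io_i$. By induction and concavity of the square root, the last sum in (9) has seminorm at most
$$13t^{3/2}\sum_{x\in v_y}\sqrt{m-c_x}\le13t^{3/2}\Big((n+1-m)\sqrt m-\sum_{i=1}^{m-1}\frac{o_i}{2\sqrt m}\Big).$$

It remains to check that
$$\sum_{i=1}^{m-1}\Big(2\sqrt m+14\sqrt{i+o_i}-\frac{13\,o_i}{2\sqrt m}\Big)\le13m\sqrt m .$$
The AM–GM inequality gives $14\sqrt w\le\frac{13w}{2\sqrt m}+\frac{98}{13}\sqrt m$. Take $w=i+o_i$. The $o_i$ cancel, and the left side is at most
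$$(m-1)\sqrt m\,\Big(2+\frac{98}{13}+\frac{13}4\Big)\le13m\sqrt m.\qquad∎$$

**Proposition 7.** Let $\mathcal E=E[\dot F(\omega)+\ell F(\omega)]$. Then
$$Eu^Z-Eu^W=\int_0^1e^{s\ell}\,\mathcal E\,ds.\tag{10}$$
For an admissible seminorm put $m_3=\sup_{v,\,y\notin v}\|(1-u)D(v,y)\|$. Every error pair satisfies
$$\|\mathcal E\|\le2m_1\varepsilon_0+\max\{\tfrac32m_2,\ m_2+m_3\}\,\varepsilon_1.\tag{11}$$

*Proof.* The coefficients of $\dot F(v)$ have $\ell^1$ norm at most $2|v|$, and $EW<\infty$. So we may differentiate $e^{s\ell}EF(\omega)$ under the expectation. Integrating from $0$ to $1$ gives (10).

Since $\ell=-\sum_{x,k}p_{xk}\gamma_k$, we have the absolutely convergent decomposition
$$\mathcal E=ER(\omega)+E\sum_{x\in\omega}(\gamma_{S_x(\omega)}-\gamma_{K_x})F(\omega\setminus N_x)+\sum_{x,k}p_{xk}\gamma_k\int F\,d(P_{xk}-P_\omega).$$
By Lemma 5, the first term has seminorm at most $\min(2m_1\alpha_0,\frac32m_2\alpha_1)$. By (7), the second has seminorm at most $2m_1\beta_0+\frac12m_2\beta_1$.

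The third has seminorm at most $2m_1\tau_0$. Moreover,
$$F(v\cup\{y\})-F(v)=D(v,y)-(1-s)(1-u)F(v).$$
Changing one vertex at a time gives $\|\gamma_k(F(v)-F(v'))\|\le(m_2+m_3)|v\triangle v'|$. So the third term also has seminorm at most $(m_2+m_3)\tau_1$. These bounds give (11) for both kinds of error pair. ∎

## 4. Proof of (TV)

Let $|\cdot|_1$ be the $\ell^1$ norm of the coefficients. Fix $s$, and use the admissible seminorm
$$\|\Phi\|=|\Phi(s,\cdot)e^{s\ell}|_1 .$$
Put $\eta=\eta(s)=|(1-u)e^{s\ell/3}|_1>0$. Splitting $e^{s\ell}$ into three equal factors shows that $\|(1-u)^j\|\le\eta^j$ for $j=1,2,3$. Hence $m_1\le\eta$ and $m_2\le\eta^2$.

The seminorm $\|\Phi\|'=\|(1-u)\Phi\|/\eta$ is admissible. It satisfies $\|1\|'\le1$ and
$$\|e_k\|'\le\tfrac14\min(2\eta,k\eta^2)\le\eta\min(1,\sqrt{k\eta}).$$
Lemma 6 with $t=\eta$ gives $m_3\le13\eta^2$. By (10) and (11),
$$d_{TV}(W,Z)\le\int_0^1\big(\varepsilon_0\,\eta(s)+7\varepsilon_1\,\eta(s)^2\big)\,ds .$$
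By (3), $\eta(s)\le2\min(1,\sqrt{3/(s\nu)})$. Integrating proves (TV). ∎

**Choices of $\nu$.** Put $c_0=\lambda_1$, $c_k=\min(\lambda_k,\lambda_{k+1})$ for $k\ge1$, and $\nu=\sum_{k\ge0}c_k$. On the positive integers, $\lambda$ dominates $\frac12\sum_kc_k(\delta_k+\delta_{k+1})$. Therefore, conditionally on a variable $N\sim\mathrm{Poisson}(s\nu)$, we can represent $Z_s$ with an independent $\mathrm{Bin}(N,\frac12)$ summand. It follows that
$$d_{TV}(Z_s,Z_s+1)\le E\Big[2^{-N}\binom N{\lfloor N/2\rfloor}\Big]\le E(N+1)^{-1/2}\le\Big(E\frac1{N+1}\Big)^{1/2}\le(s\nu)^{-1/2}.$$

Applied to a single Poisson variable, this gives $d_{TV}(Z_s,Z_s+k)\le(s\lambda_k)^{-1/2}$. Suppose that $1=\sum n_kk$ is a finite integer combination of points in the support of $\lambda$. By the triangle inequality, (3) then holds with $\nu=(\sum|n_k|\lambda_k^{-1/2})^{-2}$. For a fixed aperiodic cluster law this is proportional to $\Lambda$.

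## 5. Proof of (K)

### 5.1 The case $\varepsilon_1\le1$

Since $1-\cos\theta\ge2\theta^2/\pi^2$ on $[-\pi,\pi]$,
$$\frac1{2\pi}\int_{-\pi}^{\pi}e^{-L(1-\cos\theta)}d\theta\le L^{-1/2}\qquad(L>0).\tag{12}$$
Fourier inversion and Jensen's inequality with weights $\lambda_k/\Lambda$ now give $\max_jP(Z_s=j)\le(s\Lambda)^{-1/2}$.

For fixed $s$, let $\|\Phi\|$ be the supremum of the absolute partial sums of the coefficients of $\Phi(s,\cdot)e^{s\ell}$. This seminorm is admissible, and $m_1=\max_jP(Z_s=j)$.

The pair $(\varepsilon_0+\varepsilon_1,0)$ is also an error pair. To see this, take all $\Omega_x$ empty, and use $\alpha_0\le\alpha_1$, $\tau_0\le\tau_1$ and $K_x\ge1$ for $x\in\omega$. So Proposition 7 gives
$$d_K(W,Z)\le4(\varepsilon_0+\varepsilon_1)/\sqrt\Lambda .$$
This proves (K) when $\varepsilon_1\le1$. It remains to prove
$$d_K(W,Z)\le C\big(\varepsilon_0\Lambda^{-1/2}+\varepsilon_1\Lambda^{-1}+\Lambda^{-1/2}\big).\tag{13}$$

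### 5.2 Smoothing at the median cluster size

Choose an integer $M\ge1$ such that both $\sum_{k\le M}\lambda_k$ and $\Lambda'=\sum_{k\ge M}\lambda_k$ are at least $\Lambda/2$. Put
$$\sigma^2=\sum_{k\le M}k^2\lambda_k\ge\Lambda/2 .$$
The small jumps give
$$\operatorname{Re}\ell(e^{i\theta})\le-\sigma^2\theta^2/3\qquad(|\theta|\le1/M).\tag{14}$$

The large jumps give a concentration bound. Esseen's inequality [P, Ch. III] states that
$$\sup_xP(x\le Z\le x+M)\le CM\int_{-1/M}^{1/M}|Ee^{i\theta Z}|\,d\theta .$$
By Jensen's inequality, the integrand is at most $\sum_{k\ge M}(\lambda_k/\Lambda')e^{-\Lambda'(1-\cos k\theta)}$. For $k\ge M$, the interval of integration is covered by at most $2k/M$ periods of length $2\pi/k$. So (12) gives
$$Q_*:=\sup_xP(x\le Z\le x+12M)\le C\Lambda^{-1/2}.$$

Let $V$ be independent of everything else, with the Fejér density $M(1-\cos(a/M))/(\pi a^2)$. Its characteristic function is $(1-M|\theta|)_+$, and $P(|V|>6M)\le1/4$.

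Put $\Delta(x)=P(Z\le x)-P(W\le x)$. For $0\le a\le12M$, monotonicity gives
$$\Delta(x+a)\le\Delta(x)+Q_*,\qquad \Delta(x-a)\ge\Delta(x)-Q_* .$$
Choose $x$ where $|\Delta|$ is nearly maximal, and average the appropriate inequality over $V$. This gives $\sup_x|E\Delta(x-V)|\ge\frac12d_K(W,Z)-Q_*$. Hence
$$d_K(W,Z)\le2\sup_x|E\Delta(x-V)|+C\Lambda^{-1/2}.\tag{15}$$

For $\Phi=\sum_j\phi_j(s)u^j$, define
$$J_x(\Phi)=\int_0^1\sum_j\phi_j(s)P(j+Z_s+V\le x)\,ds,\qquad \|\Phi\|=\sup_{x\in\mathbb R}\ \sup_z|J_x(z\Phi)|.$$
Here $z$ runs over all finite products of the $z_k$, including the empty product. This seminorm is admissible. By (10), $E\Delta(x-V)=J_x(\mathcal E)$.

In view of (11) and (15), it suffices to show that for this seminorm
$$m_1\le C/\sigma,\qquad m_2\le C/\sigma^2,\qquad m_3\le C/\sigma^2.\tag{16}$$

### 5.3 The bounds on $m_1$ and $m_3$

Let $U$ be an independent uniform variable on $[0,1]$, and let $w$ be the characteristic function of $V+U$. The density of $V+U$ at $x$ is $P(V\le x)-P(V+1\le x)$. So Fourier inversion gives
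$$J_x((1-u)\Phi)=\frac1{2\pi}\int_0^1\!\int_{-1/M}^{1/M}e^{-i\theta x}w(\theta)\,\Phi(s,e^{i\theta})\,e^{s\ell(e^{i\theta})}\,d\theta\,ds.\tag{17}$$
We have $|w|\le1$ and $|z(s,e^{i\theta})|\le1$. Thus (14) yields $m_1\le C/\sigma$.

We will repeatedly use
$$\int_{\mathbb R}|\theta|e^{-s\sigma^2\theta^2/3}d\theta=\frac3{s\sigma^2}.\tag{18}$$

Fix $s>0$ and $\theta\ne0$, and apply Lemma 6 to the admissible seminorm $|\Phi(s,e^{i\theta})|$. Since
$$|e_k(s,e^{i\theta})|\le s|\theta|\min(2,k|\theta|)\le s|\theta|\min\big(2,\sqrt{2k|\theta|}\big),$$
its hypothesis holds with $t=2s^{2/3}|\theta|$. Hence $|D(v,y)(s,e^{i\theta})|\le26s^{2/3}|\theta|$. By (17) and (18),
$$m_3\le C\sigma^{-2}\int_0^1s^{-1/3}ds\le C/\sigma^2 .$$

In the same way, $\|s(1-u)^2\|\le C/\sigma^2$. It remains only to bound $\|(1-u)^2\|$. Taking absolute values in (17) would lose a logarithm here, so we use cancellation.

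### 5.4 The bound on $m_2$

The following lemma is a standard piece of potential theory; compare [Be, Ch. II]. We include the proof.

**Lemma 8.** Let $X$ be a real Lévy process with $Ee^{i\theta X_t}=e^{tg(\theta)}$ and $\operatorname{Re}g(\theta)\le-\sigma^2\theta^2/2$. Then $1/(1-g)$ is the characteristic function of a density $r$ with Lipschitz constant at most $2/\sigma^2$.

*Proof.* The function $1/(1-g)$ is integrable. It is the characteristic function of the probability measure $E\int_0^\infty e^{-t}1\{X_t\in\cdot\}\,dt$. So this measure has a bounded continuous density $r$.

Fix $a$, and let $T_\epsilon$ be the first entrance time of $X$ into $[a-\epsilon,a+\epsilon]$. By the strong Markov property and continuity of $r$,
$$r(y)\ge E\big[e^{-T_\epsilon}r(y-X_{T_\epsilon});\ T_\epsilon<\infty\big]$$
for every $y$, with equality at $y=a$.

Let $h=\lim_{\epsilon\downarrow0}Ee^{-T_\epsilon}\in[0,1]$. Then $r(a)=h\,r(0)$ and $r(a+c)\ge h\,r(c)$ for all real $c$. In particular $r\le r(0)$ everywhere. Consequently
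$$r(a)-r(a+c)\le r(0)-r(c)\le2r(0)-r(c)-r(-c).$$
By Fourier inversion, the right side is at most
$$\frac1\pi\int_{\mathbb R}\frac{2(1-\cos c\theta)}{\sigma^2\theta^2}\,d\theta=\frac{2|c|}{\sigma^2}.$$
Since $a$ and $c$ are arbitrary, the lemma follows. ∎

Fix a product $z=\prod_jz_{k_j}$, and put $\zeta_j=e^{-ik_j\theta}-1$. Then
$$z(s,e^{i\theta})=e^{i\theta\sum k_j}\prod_j(1+s\zeta_j).$$
We estimate $J_x(z(1-u)^2)$ from (17) by three replacements. Each changes the integral by at most $C/\sigma^2$.

*Step 1: replace $\prod(1+s\zeta_j)$ by $\exp(s\sum\zeta_j)$.* We claim that the two differ by at most $4s$. This is trivial for $s\ge1/2$. For $s\le1/2$, put $h_j=1-\cos k_j\theta$ and $h=\sum h_j$. Both $|1+s\zeta_j|$ and $|e^{s\zeta_j}|$ are at most $e^{-sh_j/2}$, and $|1+s\zeta_j-e^{s\zeta_j}|\le s^2h_j$. Telescoping bounds the difference by
$$e^{1/2}s^2h\,e^{-sh/2}\le2s .$$
By (18), this replacement costs at most $C/\sigma^2$.

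The integral over $s$ is now $\int_0^1e^{sg_0}ds$, where $g_0(\theta)=\ell(e^{i\theta})+\sum\zeta_j$. On the range of integration, $\operatorname{Re}g_0\le-\sigma^2\theta^2/3$.

*Step 2: replace $\int_0^1e^{sg_0}ds$ by $\int_0^\infty e^{-s}e^{sg_0}ds=1/(1-g_0)$.* We have $|1_{\{s\le1\}}-e^{-s}|\le3se^{-s}$. So (18) again bounds the cost by $C/\sigma^2$.

*Step 3: replace $g_0$ by*
$$g(\theta)=i\theta\sum_{k\le M}k\lambda_k-\frac{\sigma^2\theta^2}2+\sum_{k>M}\lambda_k(e^{ik\theta}-1)+\sum_j\zeta_j .$$
Taylor's formula gives $|g-g_0|\le M\sigma^2|\theta|^3/6$. Hence, for $0<|\theta|\le1/M$,
$$|1-e^{i\theta}|\,\Big|\frac1{1-g_0}-\frac1{1-g}\Big|\le|\theta|\,\frac{M\sigma^2|\theta|^3/6}{\sigma^4\theta^4/6}=\frac M{\sigma^2}.$$
Integrating over $|\theta|\le1/M$ bounds the cost by $C/\sigma^2$.

The function $g$ is the exponent of a Lévy process that satisfies Lemma 8. With $x'=x-\sum k_j$, the remaining integral is
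$$\frac1{2\pi}\int_{\mathbb R}e^{-i\theta x'}w(\theta)\frac{1-e^{i\theta}}{1-g(\theta)}\,d\theta=E\big[r(x'-V-U)-r(x'-1-V-U)\big].$$
Its absolute value is at most $2/\sigma^2$.

All these bounds are uniform in $x$ and $z$, so $\|(1-u)^2\|\le C/\sigma^2$. This proves (16), hence (13), and completes the proof of Theorem 1. ∎

## 6. Proofs of the remaining results

**Proof of Corollary 2.** Replace each vertex $x$ by the clique $\{(x,j):j\ge1\}$, and join the cliques of adjacent vertices completely. Let $\omega=\{(x,j):j\le X_x\}$, and use the default $K$.

Variables at distance 2 are independent, so $\alpha_1\le\delta$.

The event defining $P_{(x,j),k}$ is independent of the family of variables at distance at least 3 from $x$. Couple $P_{(x,j),k}$ and $P_\omega$ to agree on that family. Summing over $x,j,k$ gives
$$\tau_1\le\sum_{\mathrm{dist}(x,y)=2}E[X_xX_y]+\sum_{\mathrm{dist}(x,y)\le2}EX_x\,EX_y\le2\delta.$$
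Now apply Theorem 1. ∎

**Proof of Theorem 3.** Join distinct $x,y\in A$ when $d(x,y)\le b$. Put
$$L_x=|\omega\cap(B_{2b}(x)\setminus B_b(x))|,\qquad \kappa_0=\sum_{x\in A}P(Y_x=1,L_x>0),\qquad \kappa_1=\sum_{x\in A}E[Y_xL_x].$$
Write $\Sigma=\Sigma_\psi+\Sigma_\chi$ for the two sums that define $\Sigma$. The definition of $\psi$ gives
$$\alpha_0\le\kappa_0\le\rho+\psi(b),\qquad \alpha_1\le\kappa_1\le\rho+\Sigma_\psi .$$

*The $\tau$ terms.* Pass from $P_{xk}$ to $P_\omega$ in three steps: delete the points in $B_{2b}(x)$, remove the conditioning, and restore the points in $B_{2b}(x)$. This gives
$$\tau_0\le\kappa_0+\chi(2b)+\rho,\qquad \tau_1\le\kappa_1+2\Sigma_\chi+\rho .$$

Only the middle term in the second inequality needs justification. List $A\setminus B_{2b}(x)$ as $y_1,y_2,\dots$ in order of nondecreasing distance from $x$. Let $\varphi$ be 1-Lipschitz for the Hamming distance. Then
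$$\varphi(\omega_{x,2b})-\varphi(\emptyset)=\sum_i\big[\varphi(\omega\cap\{y_i,y_{i+1},\dots\})-\varphi(\omega\cap\{y_{i+1},\dots\})\big].$$
If $j<d(x,y_i)\le j+1$, the $i$th summand is a function of $\omega_{x,j}$ with values in $[-1,1]$. Conditioning changes its mean by at most twice the corresponding total variation distance. There are at most $|B_{j+1}\setminus B_j|$ such indices $i$. Kantorovich–Rubinstein duality, followed by summation with weights $p_{xk}$, gives the term $2\Sigma_\chi$.

*The $\beta$ terms.* First take $\Omega_x=\{L_x\ge K_x\}$. Then $\beta_1\le\kappa_1$. Clearly $\beta_0$ is at most the first sum in the definition of $\partial$. Also
$$\beta_0=E\sum_{y\in AB_b\setminus A}Y_y\sum_{x\in\omega\cap B_b(y):\ L_x<K_x}\frac1{K_x}.$$
For each $x$ in the inner sum,
$$|\omega\cap B_b(y)|\le|\omega\cap B_{2b}(x)|=S_x(\omega)+L_x<2K_x .$$
So the inner sum is at most 2. Hence $\beta_0\le2\partial$, and (a) follows.

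For (b), take all $\Omega_x$ empty. Then $\beta_1=0$. Splitting according to whether $L_x\ge K_x$ gives $\beta_0\le2\partial+\kappa_0$.

For (c), take each $\Omega_x$ to be the whole sample space. Then $\beta_0=0$ and $\beta_1=\partial'$. ∎

**Proof of Corollary 4.** We have $EW=q|A|$ and
$$\rho\le EW\cdot q|B_{2b}|,\qquad \Sigma\le EW\,(\mathcal R_\Psi+\mathcal R_\xi),\qquad \partial'\le q\,|B_b|\,|AB_b\setminus A|.$$
Apply Theorem 3(c) and (4). ∎

## 7. Examples

In this section $c$ denotes a positive absolute constant.

**The term $\varepsilon_1/\Lambda$ is sharp.** Take $n$ isolated vertices, occupied independently with probability $p\le1/2$. Then $\Lambda=np$, and $(0,np^2)$ is an error pair. As $n\to\infty$, the right side of (K) tends to $Cp$. By the central limit theorem, the left side tends to $d_K(N(0,1-p),N(0,1))\ge cp$.

**The other two terms are sharp.** Let $L\ge1$ and $0<r\le1/4$. Take $n$ disjoint edges and $n$ further pairs of isolated vertices. Independently, occupy both ends of each edge with probability $L/n$, and both members of each other pair with probability $r/n$. Otherwise leave the pair empty.

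Then $\lambda_2=L$, $\lambda_1=2r$ and $\alpha_0=\alpha_1=0$. The coupling that changes only the pair containing $x$ gives
$$\tau_0\le\tau_1\le2r+4L^2/n\le3r$$
for large $n$. So both $(3r,0)$ and $(0,3r)$ are error pairs.

The variable $W$ is always even, whereas
$$P(Z=2\lfloor L\rfloor+1)\ge2re^{-2r}P(\Pi_2=\lfloor L\rfloor)\ge cr/\sqrt L .$$
Therefore $d_K(W,Z)\ge cr/\sqrt\Lambda$. This matches both $\varepsilon_0/\sqrt\Lambda$ and $\min(1,\varepsilon_1)/\sqrt\Lambda$.

Taking $r=1/4$ and $L\to\infty$ shows that the exponent $1/2$ in (4) is optimal. Moreover $d_{TV}(W,Z)\ge2re^{-2r}$ for every $L$. So no general total variation bound can have factors that tend to zero with $\Lambda$ alone.

**The boundary term in (2) needs correction without invariance.** Take $\mathbb G=\mathbb Z$, $b=n$ and $A=\{1,\dots,n^2\}\setminus n\mathbb Z$. These sets form a Følner sequence. Let the $Y_x$ with $x\notin n\mathbb Z$ be independent Bernoulli$(n^{-2})$ variables, and put
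$$Y_{jn}=\max_{(j-1)n<x<jn}Y_x .$$

The blocks $((j-1)n,jn]$ are i.i.d. Hence $\mathcal I$ is trivial and both mixing sums vanish. We get $\mathcal M=O(1/n)$, $\mathcal B\to0$ and $H_0,H_1\le e$, so the right side of (2) tends to zero.

However, every occupied $x\in A$ has $K_x\ge2$. Thus $P(Z=1)=0$, while $P(W=1)\to e^{-1}$. Theorem 3 is consistent with this example, because $\partial\to1$.

## References

* [ACN] N. Ailon, M. Charikar, A. Newman, Aggregating inconsistent information: ranking and clustering, *J. ACM* 55 (2008).
* [AGG] R. Arratia, L. Goldstein, L. Gordon, Poisson approximation and the Chen–Stein method, *Statist. Sci.* 5 (1990).
* [B] A. D. Barbour, Stein's method and Poisson process convergence, *J. Appl. Probab.* 25A (1988), 175–184.
* [BCL] A. D. Barbour, L. H. Y. Chen, W.-L. Loh, Compound Poisson approximation for nonnegative random variables via Stein's method, *Ann. Probab.* 20 (1992), 1843–1866.
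* [BU98] A. D. Barbour, S. Utev, Solving the Stein equation in compound Poisson approximation, *Adv. Appl. Probab.* 30 (1998), 449–475.
* [BU99] A. D. Barbour, S. Utev, Compound Poisson approximation in total variation, *Stochastic Process. Appl.* 82 (1999), 89–125.
* [BX99] A. D. Barbour, A. Xia, Poisson perturbations, *ESAIM Probab. Stat.* 3 (1999), 131–150.
* [BX00] A. D. Barbour, A. Xia, Estimating Stein's constants for compound Poisson approximation, *Bernoulli* 6 (2000), 581–590.
* [Be] J. Bertoin, *Lévy Processes*, Cambridge University Press, 1996.
* [BV] M. V. Boutsikas, E. Vaggelatou, A new method for obtaining sharp compound Poisson approximation error estimates for sums of locally dependent random variables, *Bernoulli* 16 (2010), 301–330.
* [CHK] K. Censor-Hillel, E. Haramaty, Z. Karnin, Optimal dynamic distributed MIS, *Proc. PODC* 2016.
* [CO] N. Chenavier, M. Otto, Compound Poisson process approximation under β-mixing and stabilization, arXiv:2310.15009.
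* [CR] L. H. Y. Chen, A. Röllin, Approximating dependent rare events, *Bernoulli* 19 (2013), 1243–1267.
* [D] F. Daly, On magic factors in Stein's method for compound Poisson approximation, *Electron. Commun. Probab.* 22 (2017), no. 67.
* [P] V. V. Petrov, *Sums of Independent Random Variables*, Springer, 1975.
* [R] B. Roos, Kerstan's method for compound Poisson approximation, *Ann. Probab.* 31 (2003), 1754–1771.
* [YOA] H. Ye, P. Orbanz, M. Austern, Poisson approximation for stochastic processes summed over amenable groups, arXiv:2401.10060 (January 2024).
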